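\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Cmax}{C^*_{\max}(\cA_F)}
\newcommand{\Cenv}{C^*_e(\cA_F)}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{trace}

\begin{document}

\title[Nevanlinna-Pick interpolation on the bidisk]{The $C^*$-envelope of a Nevanlinna-Pick interpolation problem on the bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

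\begin{abstract}
McCullough and Paulsen computed the $C^*$-envelope of the operator algebra attached to matrix-valued Nevanlinna-Pick interpolation at $n$ fixed nodes in a disk or an annulus. We compute it for the bidisk, for all sets of nodes outside an explicit finite union of real algebraic hypersurfaces. Each node is tested by one auxiliary Pick problem. If that problem is not extremal, the node contributes two relations, given by parallel sums of defect operators. If it has a unique solution, the node contributes none. For all sufficiently dense sets of nodes, and for an open set of triples, the envelope is therefore the maximal $C^*$-cover. In particular there is a three-dimensional commutative non-selfadjoint operator algebra with only one $C^*$-cover.
\end{abstract}

\maketitle

\section{Introduction}

A matrix-valued Nevanlinna-Pick problem on a bounded domain $\Omega$ is specified by a set of distinct nodes
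\[
F=\{\lambda_1,\dots,\lambda_n\}\subset\Omega
\]
and by $k\times k$ matrices $W_1,\dots,W_n$. A solution is a holomorphic function $S$ on $\Omega$ with contractive values such that
\begin{equation}\label{int}
S(\lambda_i)=W_i\quad\text{for}\quad i=1,\dots,n.
\end{equation}
All the problems with a given set of nodes are recorded in the operator algebra
\[
\cA_F=H^\infty(\Omega)/\mathcal I_F,\qquad
\mathcal I_F=\{f\in H^\infty(\Omega)\colon f|_F=0\}.
\]
Indeed, \eqref{int} is solvable exactly when the element of $M_k(\cA_F)$ with values $W_1,\dots,W_n$ has quotient norm at most one. A Pick-type criterion for solvability amounts to a completely isometric representation of $\cA_F$, and the $C^*$-algebra generated by such a representation is called a \emph{$C^*$-cover}. There is a largest cover $\Cmax$ (see \cite{Blecher}) and a smallest one, the \emph{$C^*$-envelope} $\Cenv$ of Arveson and Hamana \cite{Arveson,Hamana}. The envelope thus describes what every criterion has to test. McCullough and Paulsen \cite{MP} took up interpolation from this point of view and obtained the following result.

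\begin{theorem}\label{T:MP}
If $\Omega$ is the unit disk $\D$, then $\Cenv\cong M_n$. If $\Omega$ is an annulus and $n\ge3$, then $\Cenv\cong M_n(C(\T))$.
\end{theorem}

So one Pick matrix suffices on the disk, while a circle of them is needed on the annulus. Envelopes for constrained subalgebras of $H^\infty(\D)$ have been studied in \cite{DPRS,BS}.

For the rest of the paper $\Omega=\D^2$, with coordinates $z=(z_1,z_2)$ and nodes $\lambda_i=(\lambda_{i1},\lambda_{i2})$. By Agler's theorem \cite{Agler90,AM99,BT}, the problem \eqref{int} is solvable if and only if there are positive semidefinite block matrices $Y_1,Y_2$ with
\[
I-W_iW_l^*=\sum_{r=1}^2(1-\lambda_{ir}\overline{\lambda_{lr}})\,Y_r(i,l)
\quad\text{for}\quad i,l=1,\dots,n.
\]
This criterion does not reveal the envelope. If $F$ lies on a \emph{graph}, by which we mean a set $\{z_2=\phi(z_1)\}$ or $\{z_1=\phi(z_2)\}$ with $\phi\colon\D\to\D$ holomorphic, then the problem reduces to the disk and $\Cenv\cong M_n$. The study of particular three-point sets in \cite{Paulsen,MP,Solazzo} shows that in general the bidisk behaves quite differently from the disk. As far as we know, however, the envelope has not been identified for any $F$ which does not lie on a graph. Our subject is the following problem.

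\medskip
\textbf{CEP:} \emph{Given a finite set $F\subset\D^2$, determine $\Cenv$.}
\medskip

Some notation is needed to state the answer. We regard $\cA_F$ as the algebra of functions on $F$ and write $q_i$ for the indicator function of $\lambda_i$. By And\^o's theorem (see Proposition \ref{P:Ando}), $\Cmax$ is the universal unital $C^*$-algebra generated by $q_1,\dots,q_n$ subject to
\begin{equation}\label{maxrel}
q_iq_l=\delta_{il}q_i,\qquad \sum_i q_i=1,\qquad
\Big\|\sum_i\lambda_{ir}q_i\Big\|\le1\quad(r=1,2).
\end{equation}
The kernel $\mathfrak S$ of the canonical map $\Cmax\to\Cenv$ is the \emph{Shilov ideal}. With each node we associate the automorphism $b_j=(b_{j1},b_{j2})$ of $\D^2$ and the positive elements $d_{jr}$, $\widetilde d_{jr}$ of $\Cmax$ given by
\[
b_{jr}(z)=\frac{z_r-\lambda_{jr}}{1-\overline{\lambda_{jr}}z_r},\qquad
d_{jr}=1-b_{jr}^*b_{jr},\qquad \widetilde d_{jr}=1-b_{jr}b_{jr}^*.
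\]
We also associate with it an auxiliary interpolation problem, in which $|\cdot|$ is the Euclidean norm.

\medskip
$\mathbf{ANP}_j$\textbf{:} \emph{Find a holomorphic map $h\colon\D^2\to\C^2$ with $|h|^2\le2$ and $h|_F=b_j|_F$.}
\medskip

The map $h=b_j$ is always a solution. We call the node $\lambda_j$ \emph{slack} if there is a solution with $\sup|h|^2<2$, \emph{tight} if $b_j$ is the only solution, and \emph{exceptional} if it is neither. At a slack node, both the row and the column with entries $b_{j1},b_{j2}\in\cA_F$ have norm less than $\sqrt2$. Hence $d_{j1}+d_{j2}$ and $\widetilde d_{j1}+\widetilde d_{j2}$ are invertible, and we may form the elements
\begin{equation}\label{rel}
d_{j1}(d_{j1}+d_{j2})^{-1}d_{j2}\,(1-q_j^*)
\quad\text{and}\quad
\widetilde d_{j1}(\widetilde d_{j1}+\widetilde d_{j2})^{-1}\widetilde d_{j2}\,(1-q_j).
\end{equation}
Our main result is as follows.

\begin{theorem}\label{T:main}
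Suppose that no node of $F$ is exceptional. Then $\mathfrak S$ is the closed ideal generated by the elements \eqref{rel}, where $\lambda_j$ runs over the slack nodes. Thus $\Cenv$ is the universal $C^*$-algebra for the relations \eqref{maxrel} together with the vanishing of these elements. If $n\ge2$, then $\Cenv=\Cmax$ if and only if every node is tight.
\end{theorem}

The next result shows that the hypothesis of Theorem \ref{T:main} holds generically.

\begin{theorem}\label{T:exc}
If $\lambda_j$ is exceptional, then it lies on the graph of a Blaschke product, of some finite degree $m\ge1$, which contains at least $m+1$ nodes. In particular, no node is exceptional if all principal minors of the matrices
\begin{equation}\label{minors}
\left[\frac{1-\lambda_{i2}\overline{\lambda_{l2}}}{1-\lambda_{i1}\overline{\lambda_{l1}}}\right]_{i,l=1}^n
\quad\text{and}\quad
\left[\frac{1-\lambda_{i1}\overline{\lambda_{l1}}}{1-\lambda_{i2}\overline{\lambda_{l2}}}\right]_{i,l=1}^n
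\end{equation}
are nonzero. This is so outside a finite union of real algebraic hypersurfaces in $(\D^2)^n$.
\end{theorem}

For large sets of nodes it is typical that no relation survives, and here no genericity is needed. Let $\delta$ be the hyperbolic distance on $\D$, and give $\D^2$ the distance $\max_r\delta(z_r,z_r')$.

\begin{theorem}\label{T:dense}
Suppose that every point of some closed ball of radius $R>0$ in $\D^2$ is within distance $R/10$ of $F$. Then every node is tight, and $\Cenv=\Cmax$.
\end{theorem}

For three nodes the answer can be read off from the pairwise distances. Call a pair of points $z,z'$ \emph{horizontal}, \emph{vertical} or \emph{balanced} according as $\delta(z_1,z_1')$ is greater than, less than or equal to $\delta(z_2,z_2')$.

\begin{theorem}\label{T:three}
Let $F$ consist of three nodes, no two of which form a balanced pair.
\begin{enumerate}
\item If $F$ lies on a graph, then $\Cenv\cong M_3$.
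\item If $F$ does not lie on a graph and all three pairs are of the same kind, then every node is tight and $\Cenv=\Cmax$.
\item If one pair differs in kind from the other two, then the two nodes of that pair are slack and the third node is tight. In this case $\Cenv$ is the proper quotient of $\Cmax$ given by Theorem \ref{T:main}.
\end{enumerate}
\end{theorem}

Kirchberg and Wassermann \cite{KW} constructed an operator system whose smallest and largest $C^*$-covers coincide. Humeniuk and Ramsey \cite[Question 3.1]{HR} asked whether this can happen for a non-selfadjoint operator algebra. Humeniuk, Ramsey and Scherer \cite{HRS} showed that it can, by a construction which enlarges a given algebra by adjoining Shilov ideals. We know of no earlier finite-dimensional example. Theorem \ref{T:three} provides one.

\begin{corollary}\label{C:unique}
Let $F=\{(0,0),\,(\tfrac12,\tfrac13),\,(-\tfrac12,\tfrac13)\}$. Then $\cA_F$ is a three-dimensional commutative semisimple operator algebra which is not a $C^*$-algebra and has exactly one $C^*$-cover.
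\end{corollary}

We do not solve \textbf{CEP} for sets which have an exceptional node and do not lie on a graph. In particular, Theorem \ref{T:three} says nothing about triples containing a balanced pair, such as $\{(0,0),(a,0),(0,a)\}$.

The proof of Theorem \ref{T:main} rests on the description of the envelope by maximal representations, due to Dritschel and McCullough \cite{DM} and rooted in Agler's model theory \cite{Agler88}. We express maximality by conditions at the individual nodes. At a slack node these conditions survive passage to the limit. At a tight node they can be forced, to any accuracy, on any representation by adjoining $n$ nearly orthogonal dimensions. The Gram matrix of the new vectors is the free parameter in a linear matrix inequality, whose dual problem is Agler's criterion for $\mathbf{ANP}_j$.

Section \ref{S:main} contains the proof of Theorem \ref{T:main} and Section \ref{S:exc} that of Theorem \ref{T:exc}. In Section \ref{S:crit} we analyze the auxiliary problem further and deduce Theorems \ref{T:dense} and \ref{T:three} and Corollary \ref{C:unique}. Section \ref{S:ker} gives the consequences for families of Pick kernels.

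\section{Proof of Theorem \ref{T:main}}\label{S:main}

\subsection{Preliminaries}

A \emph{representation} is a unital completely contractive homomorphism $\rho\colon\cA_F\to B(\cH)$. Its extension to a $*$-representation of $\Cmax$ is denoted by the same letter. We write
\[
Q_i=\rho(q_i),\qquad T_r=\rho(z_r),\qquad M=\max_i\|q_i\|,
\]
and use $Q_i'$, $\widehat Q_i$, and so on for representations $\rho'$, $\widehat\rho$. Inner products are linear in the first variable.

\begin{proposition}\label{P:Ando}
A unital homomorphism $\rho\colon\cA_F\to B(\cH)$ is a representation if and only if $T_1$ and $T_2$ are contractions. For any fixed $j$, this holds if and only if $\rho(b_{j1})$ and $\rho(b_{j2})$ are contractions.
\end{proposition}

\begin{proof}
Suppose that $T_1,T_2$ are contractions and let $f$ be a bounded matrix-valued holomorphic function on $\D^2$. For $t<1$ the function $f(tz)$ is a uniform limit of polynomials, so And\^o's theorem \cite{Ando} gives $\|\sum_if(t\lambda_i)\otimes Q_i\|\le\|f\|_\infty$. Now let $t\to1$. The converse is clear. The last statement holds because automorphisms of $\D$ take contractions to contractions.
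\end{proof}

A representation $\widehat\rho$ on a space containing $\cH$ is a \emph{dilation} of $\rho$ if $\rho(f)=P_\cH\widehat\rho(f)|_\cH$ for all $f\in\cA_F$. We call $\rho$ \emph{maximal} if $\cH$ reduces every dilation of $\rho$. We shall use the following result from \cite{DM}.

\begin{theorem}\label{T:DM}
Every representation has a maximal dilation, and $\mathfrak S$ is the intersection of the kernels in $\Cmax$ of the maximal representations.
\end{theorem}

Two symmetries will be used repeatedly. First, composition with $b_j$ identifies $\cA_F$ with $\cA_{b_j(F)}$. When only one node is under discussion, we may therefore assume that $\lambda_j=0$ and $b_j(z)=z$. Second, by Proposition \ref{P:Ando} the idempotents $Q_i^*$ define a representation $\widetilde\rho$ of $\cA_{\overline F}$, where $\overline F$ is the complex conjugate of $F$. The passage from $\rho$ to $\widetilde\rho$ preserves dilations and maximality, and it interchanges the roles of $d_{jr}$ and $\widetilde d_{jr}$. The correspondence $h(z)\mapsto\overline{h(\overline z)}$ shows that $\overline{\lambda_j}$ is slack or tight in $\overline F$ exactly when $\lambda_j$ is so in $F$.

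Given $\rho$ and $j$, put $D_r=\rho(d_{jr})$ and define
\begin{equation}\label{beta}
\beta_j^\rho(w)=\inf\Big\{\big(\ip{D_1a_1}{a_1}+\ip{D_2a_2}{a_2}\big)^{1/2}\colon a_1+a_2=w\Big\}.
\end{equation}
This is a seminorm on $\cH$, and $\beta_j^\rho(w)\le\|D_r^{1/2}w\|\le\|w\|$ for $r=1,2$. If $D_1+D_2$ is invertible, the infimum is attained at $a_1=(D_1+D_2)^{-1}D_2w$, and
\begin{equation}\label{parallel}
\beta_j^\rho(w)^2=\ip{D_1(D_1+D_2)^{-1}D_2w}{w}.
\end{equation}
The positive operator appearing here is the parallel sum of Anderson and Duffin \cite{AD}. We write $\widetilde\beta_j^\rho$ for the seminorm \eqref{beta} of $\widetilde\rho$, that is, the one formed with $\rho(\widetilde d_{jr})$ in place of $D_r$.

\subsection{Maximal representations and proof of necessity}

The results of this subsection hold for every $F$. The first one says that the seminorms control how far a dilation can move a vector.

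\begin{proposition}\label{P:leak}
Let $\widehat\rho$ be a dilation of $\rho$. Then for $v\in\cH$ and $i=1,\dots,n$,
\begin{align*}
\|\widehat Q_i^*v-Q_i^*v\|&\le\sqrt2M^2\sum_j\sum_{l\ne j}\beta_j^\rho(Q_l^*v),\\
\|\widehat Q_iv-Q_iv\|&\le\sqrt2M^2\sum_j\sum_{l\ne j}\widetilde\beta_j^\rho(Q_lv).
\end{align*}
\end{proposition}

\begin{proof}
By symmetry it is enough to prove the first inequality. By Sarason's lemma \cite{Sarason}, $\widehat\rho$ acts on $\cH_-\oplus\cH\oplus\cH_+$, where $\cH_-$ and $\cH_-\oplus\cH$ are invariant. Let $\rho'$ and $\rho''$ be the compressions of $\widehat\rho$ to $\cH\oplus\cH_+$ and to $\cH_+$. These are representations, and $\cH$ is invariant for $\rho'$. The vector $\widehat Q_i^*v-Q_i^*v$ is the component of $Q_i'^*v$ in $\cH_+$, so we must estimate $\ip{v}{Q_i'x}$ for $x\in\cH_+$.

Suppose first that $x\in\ran Q_j''$. Then $Q_j'x=x+y$ with $y\in\cH$, and $\|x+y\|\le M\|x\|$. Since $b_{jr}(\lambda_j)=0$, we have $\rho'(b_{jr})(x+y)=0$ and hence $\rho'(d_{jr})(x+y)=x+y$. For $a\in\cH$, the Cauchy-Schwarz inequality and the invariance of $\cH$ now give
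\[
|\ip{a}{y}|=|\ip{\rho'(d_{jr})a}{x+y}|\le\ip{\rho(d_{jr})a}{a}^{1/2}M\|x\|\qquad(r=1,2).
\]
It follows that $|\ip{u}{y}|\le\sqrt2M\beta_j^\rho(u)\|x\|$ for all $u\in\cH$. From $Q_i'(x+y)=\delta_{ij}(x+y)$ we get
\[
\ip{v}{Q_i'x}=\ip{(\delta_{ij}I-Q_i^*)v}{y}.
\]
The vector $(\delta_{ij}I-Q_i^*)v$ equals $-Q_i^*v$ if $i\ne j$ and $\sum_{l\ne j}Q_l^*v$ if $i=j$. In either case
\[
|\ip{v}{Q_i'x}|\le\sqrt2M\|x\|\sum_{l\ne j}\beta_j^\rho(Q_l^*v).
\]
A general $x\in\cH_+$ is the sum of the vectors $Q_j''x$, each of norm at most $M\|x\|$, and the result follows.
\end{proof}

\begin{proposition}\label{P:max}
A representation $\rho$ is maximal if and only if, for every $j$, the seminorm $\beta_j^\rho$ vanishes on $\ker Q_j^*$ and $\widetilde\beta_j^\rho$ vanishes on $\ker Q_j$.
\end{proposition}

\begin{proof}
The condition is sufficient by Proposition \ref{P:leak}. Conversely, let $\rho$ be maximal and let $w\in\ker Q_j^*$. By the Hahn-Banach theorem there is $y\in\cH$ with $\ip{w}{y}=\beta_j^\rho(w)$ and $|\ip{u}{y}|\le\beta_j^\rho(u)$ for all $u$. In particular $|\ip{u}{y}|^2\le\ip{D_ru}{u}$ for $r=1,2$. The formula
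\[
\rho'(f)=\begin{bmatrix}\rho(f)&(\rho(f)-f(\lambda_j)I)y\\0&f(\lambda_j)\end{bmatrix}
\]
defines a unital homomorphism on $\cH\oplus\C$. With $x=u+cy$ we have $\rho'(b_{jr})(u\oplus c)=\rho(b_{jr})x\oplus0$, and
\begin{align*}
\|u\|^2+|c|^2-\|\rho(b_{jr})x\|^2
&=\|x-cy\|^2-\|x\|^2+|c|^2+\ip{D_rx}{x}\\
&\ge-2|c|\,|\ip{x}{y}|+|c|^2+|\ip{x}{y}|^2\ge0.
\end{align*}
By Proposition \ref{P:Ando}, $\rho'$ is a dilation of $\rho$. Maximality forces $(Q_j-I)y=0$. Hence $\beta_j^\rho(w)=\ip{w}{Q_jy}=0$. The statement about $\widetilde\beta_j^\rho$ follows on passing to $\widetilde\rho$.
\end{proof}

\begin{proof}[Proof of necessity of the relations in Theorem \ref{T:main}]
Let $\lambda_j$ be slack and let $\rho$ be maximal. By Proposition \ref{P:max} and \eqref{parallel}, the positive operator $D_1(D_1+D_2)^{-1}D_2$ vanishes on $\ker Q_j^*=\ran(I-Q_j^*)$. So $\rho$ annihilates the first element in \eqref{rel}, and by symmetry the second. By Theorem \ref{T:DM}, both belong to $\mathfrak S$.
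\end{proof}

\subsection{A linear matrix inequality at a tight node}

In this subsection $\lambda_j=0$ is a tight node. We first show that Agler's criterion for $\mathbf{ANP}_j$ can be met in only one way. The proof uses the lurking isometry argument of \cite{Agler90,AM99,BT}.

\begin{proposition}\label{P:unique}
Let $Y_0,Y_1,Y_2$ be positive semidefinite $n\times n$ matrices such that
\begin{equation}\label{dual}
Y_0(i,l)+\sum_{r=1}^2(1-\lambda_{ir}\overline{\lambda_{lr}})\,Y_r(i,l)
=\sum_{r=1}^2(1-\lambda_{ir}\overline{\lambda_{lr}})
\end{equation}
for all $i,l$. Then $Y_0=0$, and all entries of $Y_1$ and $Y_2$ are equal to $1$.
\end{proposition}

\begin{proof}
Write $Y_r(i,l)=\ip{u_r(\lambda_i)}{u_r(\lambda_l)}$ with $u_r\colon F\to\C^n$, and put $u=u_1\oplus u_2$ and $\Lambda(z)=z_1I_n\oplus z_2I_n$. By \eqref{dual}, the assignment
\[
\sqrt2\oplus\Lambda(z)u(z)\longmapsto\big(z\oplus u_0(z)\big)\oplus u(z)\qquad(z\in F)
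\]
preserves inner products. It extends to an isometry $\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ from $\C\oplus\C^{2n}$ into $\C^{2+n}\oplus\C^{2n}$. The formulas
\[
u(z)=\sqrt2\,(I-D\Lambda(z))^{-1}C,\qquad
h(z)\oplus u_0(z)=\sqrt2A+B\Lambda(z)u(z)
\]
extend $u_0,u_1,u_2$ holomorphically to $\D^2$ and define a holomorphic map $h$ with $h(z)=z$ on $F$. As the block matrix is an isometry,
\[
|h(z)|^2+\|u_0(z)\|^2+\sum_{r=1}^2(1-|z_r|^2)\|u_r(z)\|^2=2\qquad(z\in\D^2).
\]
Thus $h$ solves $\mathbf{ANP}_j$. By tightness $h(z)=z$ throughout $\D^2$, and so
\begin{equation}\label{global}
\|u_0(z)\|^2+\sum_{r=1}^2(1-|z_r|^2)\|u_r(z)\|^2=\sum_{r=1}^2(1-|z_r|^2).
\end{equation}
The right side tends to $0$ as $z$ approaches $\T^2$, so $u_0=0$ by the maximum principle. Also $\|u_1(z)\|^2\le1+(1-|z_2|^2)/(1-|z_1|^2)$, and the maximum principle in $z_2$ gives $\|u_1\|\le1$. In the same way $\|u_2\|\le1$. Now \eqref{global} forces $\|u_1\|=\|u_2\|=1$ on $\D^2$. A holomorphic vector function of constant norm is constant, and the result follows.
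\end{proof}

Let $\cW$ be the space of functions on $F$ with the usual inner product of $\C^n$. Let $e\in\cW$ be the constant function $1$, and let $Z_r$ be multiplication by $z_r$ on $\cW$.

\begin{proposition}\label{P:LMI}
Let $N_1,N_2$ be Hermitian operators on $\cW$ and let $\kappa,\eps>0$. Then there is a Hermitian operator $G\ge\kappa I$ on $\cW$ such that
\[
S_r:=G-Z_r^*GZ_r-N_r\ge0\quad(r=1,2)
\quad\text{and}\quad
\ip{S_1e}{e}+\ip{S_2e}{e}<\eps.
\]
\end{proposition}

\begin{proof}
Let $E=ee^*$ be the matrix with all entries equal to $1$. Consider the semidefinite program of minimizing $\tr(S_1E)+\tr(S_2E)$ over Hermitian $G$ subject to $S_1\ge0$, $S_2\ge0$ and $G\ge\kappa I$. The objective is nonnegative on the feasible set. A large multiple of $I$ is strictly feasible, since $\|Z_r\|<1$. Hence there is no duality gap (see \cite{VB}). The Lagrangian with multipliers $Y_0,Y_1,Y_2\ge0$ is
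\[
\sum_{r=1}^2\tr\big(S_r(E-Y_r)\big)-\tr\big((G-\kappa I)Y_0\big).
\]
It is bounded below in $G$ exactly when
\[
Y_0+\sum_{r=1}^2(Y_r-Z_rY_rZ_r^*)=\sum_{r=1}^2(E-Z_rEZ_r^*),
\]
which is \eqref{dual}. By Proposition \ref{P:unique} the only such multipliers are $Y_0=0$ and $Y_1=Y_2=E$, and for these the Lagrangian vanishes. So the infimum of the program is $0$.
\end{proof}

\subsection{Proof of sufficiency}

We say that a representation $\rho'$ on $\cH'$ \emph{$\eps$-contains} $\rho$ if there is an isometry $J\colon\cH\to\cH'$ with
\[
\|Q_i'J-JQ_i\|\le\eps\quad\text{and}\quad\|Q_i'^*J-JQ_i^*\|\le\eps
\quad\text{for}\quad i=1,\dots,n.
\]
This relation is preserved on passing to $\widetilde\rho$ and $\widetilde{\rho'}$, and the errors add when two such containments are composed. The next proposition is the main step.

\begin{proposition}\label{P:attach}
Let $\lambda_j$ be tight, let $\rho$ be a representation, let $w\in\ker Q_j^*$ and let $\eps>0$. Then there is a representation $\rho'$ which $\eps$-contains $\rho$ by means of an isometry $J$ with $\beta_j^{\rho'}(Jw)<\eps$.
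\end{proposition}

\begin{proof}
Assume that $\lambda_j=0$, so that $D_r=I-T_r^*T_r$.

We first reduce to the case where $D_1$ and $D_2$ are invertible. For $t>0$ put $R_t=(I+t\sum_iQ_i^*Q_i)^{1/2}$. Then
\[
R_t^2-T_r^*R_t^2T_r=D_r+t\sum_i(1-|\lambda_{ir}|^2)Q_i^*Q_i,
\]
which is positive and invertible because $\sum_iQ_i^*Q_i\ge n^{-1}I$. So $\rho_t=R_t\rho(\cdot)R_t^{-1}$ is a representation for which both defect operators are invertible, and $w_t=R_t^{-1}w$ lies in $\ker\rho_t(q_j)^*$. As $t\to0$ we have $\rho_t(q_i)\to Q_i$ and $w_t\to w$ in norm. Since $\beta_j^{\rho'}$ is dominated by the norm, it suffices to treat $\rho_t$ and $w_t$ for small $t$, with $\eps/2$ in place of $\eps$. We may thus assume that $D_1,D_2$ are invertible.

Next we choose the inner products between $\cH$ and the new vectors. The function $1-q_j$ vanishes at the origin, so $1-q_j=g_1z_1+g_2z_2$ for some $g_1,g_2\in\cA_F$. Hence
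\[
w=(I-Q_j^*)w=T_1^*p_1+T_2^*p_2,\quad\text{where}\quad p_r=\rho(g_r)^*w.
\]
The vectors $e$, $Z_1e$, $Z_2e$ are linearly independent. For otherwise, after possibly interchanging the coordinates, $F$ would lie on a line $z_2=cz_1$ with $|c|\le1$, and $(z_1,cz_1)$ would be a second solution of $\mathbf{ANP}_j$. We can therefore fix a linear map $X\colon\cW\to\cH$ with
\[
Xe=-T_2^*p_2,\qquad XZ_1e=p_1-T_1w,\qquad XZ_2e=-p_2.
\]
The maps $X_r=X-T_r^*XZ_r$ then satisfy
\begin{equation}\label{Xe}
X_1e=-D_1w,\qquad X_2e=0.
\end{equation}

Let $\kappa>\|X\|^2$. Apply Proposition \ref{P:LMI} with $N_r=X_r^*D_r^{-1}X_r$, and with $\eps^2$ in place of $\eps$, to obtain $G$, $S_1$ and $S_2$. Let $\cH'$ be the vector space $\cH\oplus\cW$ with the Hilbert space norm $\|\cdot\|'$ defined by the positive invertible Gram operator
\[
\mathbf G=\begin{bmatrix}I&X\\X^*&G\end{bmatrix}.
\]
Define $\rho'(f)(u\oplus g)=\rho(f)u\oplus fg$ and $Ju=u\oplus0$. Then $\rho'$ is a unital homomorphism, $J$ is an isometry, and $Q_i'J=JQ_i$. We have
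\[
\mathbf G-\begin{bmatrix}T_r^*&0\\0&Z_r^*\end{bmatrix}\mathbf G\begin{bmatrix}T_r&0\\0&Z_r\end{bmatrix}
=\begin{bmatrix}D_r&X_r\\X_r^*&N_r+S_r\end{bmatrix}.
\]
Completing the square, we find for $x=u\oplus g$ that
\begin{equation}\label{defect}
(\|x\|')^2-(\|\rho'(z_r)x\|')^2=\|D_r^{1/2}u+D_r^{-1/2}X_rg\|^2+\ip{S_rg}{g}\ge0.
\end{equation}
So $\rho'$ is a representation. Now split $Jw=a_1+a_2$ with $a_1=w\oplus e$ and $a_2=0\oplus(-e)$. By \eqref{Xe}, the first term on the right of \eqref{defect} vanishes when $x=a_r$. Hence
\[
\beta_j^{\rho'}(Jw)^2\le\ip{S_1e}{e}+\ip{S_2e}{e}<\eps^2.
\]

It remains to estimate $Q_i'^*J-JQ_i^*$, or equivalently its adjoint $J^*Q_i'-Q_iJ^*$. The latter vanishes on $J\cH$. Since $J^*(u\oplus g)=u+Xg$, the orthogonal complement of $J\cH$ consists of the vectors $x=(-Xg)\oplus g$. For these,
\[
(\|x\|')^2\ge(\kappa-\|X\|^2)\|g\|^2,\qquad
(J^*Q_i'-Q_iJ^*)x=X(q_ig)-Q_iXg.
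\]
Thus $\|Q_i'^*J-JQ_i^*\|\le(M+1)\|X\|(\kappa-\|X\|^2)^{-1/2}$. As $X$ was fixed before $\kappa$, this is less than $\eps$ for large $\kappa$.
\end{proof}

\begin{proof}[Proof of sufficiency of the relations in Theorem \ref{T:main}]
Assume that every node is slack or tight. Let $\rho$ be a representation which annihilates the elements \eqref{rel} at all slack nodes. We must show that it annihilates $\mathfrak S$.

Fix a finite set $\mathcal X\subset\cH$ and $\gamma>0$. For a representation $\rho'$ and an isometry $J\colon\cH\to\cH'$, consider the finitely many inequalities
\begin{equation}\label{demands}
\beta_j^{\rho'}(Q_l'^*Jv)<\gamma,\qquad
\widetilde\beta_j^{\rho'}(Q_l'Jv)<\gamma
\qquad(v\in\mathcal X,\ l\ne j).
\end{equation}
Each of them is stable in the following sense. If it holds for $(\rho',J)$, then for sufficiently small $\eps$ it holds for $(\rho'',J'J)$ whenever $\rho''$ $\eps$-contains $\rho'$ by means of $J'$. To see this for the first kind of inequality, fix a splitting $Q_l'^*Jv=a_1+a_2$ for which the expression in \eqref{beta} is less than $\gamma$. As $\eps\to0$,
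\[
\|\rho''(b_{jr})J'a_r\|\to\|\rho'(b_{jr})a_r\|
\quad\text{and}\quad
\|Q_l''^*J'Jv-J'(a_1+a_2)\|\to0,
\]
uniformly in $\rho''$ and $J'$. This gives the assertion, and the second kind is symmetric.

By \eqref{parallel}, the inequalities \eqref{demands} belonging to slack nodes hold for $(\rho,I)$, with left side equal to $0$. We obtain those belonging to tight nodes one at a time. If $(\rho',J)$ is the current pair, we apply Proposition \ref{P:attach} either to $\rho'$ with $w=Q_l'^*Jv$ or to $\widetilde{\rho'}$ with $w=Q_l'Jv$. For small $\eps$ this yields the next inequality and, by stability, preserves all those already obtained. After finitely many steps we reach a representation $\rho'$ which $\gamma$-contains $\rho$ and satisfies all of \eqref{demands}.

Let $\widehat\rho$ be a maximal dilation of $\rho'$. By Proposition \ref{P:leak}, for $v\in\mathcal X$ and all $i$,
\begin{equation}\label{approx}
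\|\widehat Q_iJv-JQ_iv\|,\ \ \|\widehat Q_i^*Jv-JQ_i^*v\|
\le\gamma\big(\|v\|+\sqrt2M^2n^2\big).
\end{equation}

Now let $p\in\Cmax$ be a polynomial in the $q_i$ and $q_i^*$, and let $\xi\in\cH$ be a unit vector. Take $\mathcal X$ to consist of the images of $\xi$ under all words in the $Q_i$ and $Q_i^*$ of length at most $\deg p$. Telescoping with \eqref{approx} gives $\|\widehat\rho(p)J\xi-J\rho(p)\xi\|\le C\gamma$, where $C$ does not depend on $\gamma$. Since $\widehat\rho$ annihilates $\mathfrak S$, we get $\|\rho(p)\xi\|\le\|p+\mathfrak S\|+C\gamma$. Hence $\|\rho(p)\|\le\|p+\mathfrak S\|$. Such polynomials are dense in $\Cmax$, so $\rho$ annihilates $\mathfrak S$.

Finally, if every node is tight, then there are no relations and $\mathfrak S=0$. If $\lambda_j$ is slack and $l\ne j$, then evaluation at $\lambda_l$ is a one-dimensional representation which sends the elements \eqref{rel} to positive numbers, so $\mathfrak S\ne0$. This proves the last assertion of the theorem.
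\end{proof}

\section{Proof of Theorem \ref{T:exc}}\label{S:exc}

We begin with a reformulation of the failure of slackness.

\begin{proposition}\label{P:active}
If $\lambda_j=0$ is not slack, then there are a representation $\rho$ and a unit vector $v$ such that $\|T_1v\|=\|T_2v\|=1$ and $\cH$ is spanned by $Q_1v,\dots,Q_nv$.
\end{proposition}

\begin{proof}
The column with entries $z_1,z_2\in\cA_F$ has norm $\sqrt2$. So some state of $\Cmax$ takes the value $2$ at $z_1^*z_1+z_2^*z_2$. Take its GNS representation, with cyclic vector $v$, and restrict to the subspace $\rho(\cA_F)v$.
\end{proof}

For the rest of this section $\lambda_j=0$ is exceptional. Let $h$ be a solution of $\mathbf{ANP}_j$ for which $g(z)=z-h(z)$ is not identically zero. By the Schwarz lemma, any solution satisfies
\begin{equation}\label{Schwarz}
|h(z)|\le\sqrt2\max(|z_1|,|z_2|).
\end{equation}

\begin{proposition}\label{P:slices}
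The derivative of $g$ at the origin is not zero. Moreover, there are only finitely many $\omega\in\T$ such that $g(\zeta,\omega\zeta)=0$ for some $\zeta\in\D\setminus\{0\}$.
\end{proposition}

\begin{proof}
For $\omega\in\T$ the function
\[
\sigma_\omega(\zeta)=\tfrac12\big(h_1(\zeta,\omega\zeta)+\overline\omega\,h_2(\zeta,\omega\zeta)\big)
\]
maps $\D$ into itself and fixes $0$. Let $\Theta=\{\omega\in\T\colon\sigma_\omega'(0)=1\}$. If $\omega\in\Theta$, then $\sigma_\omega(\zeta)=\zeta$. By \eqref{Schwarz} and the case of equality in the Cauchy-Schwarz inequality, $h(\zeta,\omega\zeta)=(\zeta,\omega\zeta)$ for all $\zeta$. So $\Theta=\T$ would force $g=0$. Since $\sigma_\omega'(0)$ is a trigonometric polynomial in $\omega$, it follows that $\Theta$ is finite.

If the derivative of $g$ vanished at the origin, we would have $\Theta=\T$. If $g(\zeta,\omega\zeta)=0$ with $\zeta\ne0$, then $\sigma_\omega$ has a second fixed point, and $\omega\in\Theta$.
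\end{proof}

The next proposition adapts the argument by which Agler and McCarthy \cite{AM05} found a distinguished variety in the uniqueness set of an extremal scalar Pick problem. Let $\rho$ and $v$ be as in Proposition \ref{P:active}.

\begin{proposition}\label{P:variety}
There is a nonempty analytic set $\cV\subset\D^2$ of pure dimension one with the following properties.
\begin{enumerate}
\item Both coordinate maps $\cV\to\D$ are proper, and $g=0$ on $\cV$.
\item If $p$ is holomorphic near $\overline{\D^2}$ and $p=0$ on $\cV$, then $\rho(p)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operators $T_1,T_2$ are commuting contractions on a finite-dimensional space, with spectra in $\D$. By the dilation theorem of \cite[Section 3]{AM05} (see also \cite{DS}), there are a finite-dimensional Hilbert space $\cE$, a rational inner function $\Psi\colon\D\to B(\cE)$ and an isometric inclusion $\cH\subset H^2(\cE)$ such that $T_r^*=V_r^*|_\cH$. Here $V_1$ and $V_2$ are multiplication by $\zeta$ and by $\Psi(\zeta)$.

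We may assume that every $\Psi(\zeta)$, $\zeta\in\D$, has spectrum in $\D$. Indeed, by the maximum principle, an eigenvector $\xi$ of some $\Psi(\zeta)$ with a unimodular eigenvalue $\mu$ is a reducing eigenvector of all of them. Then $\cH$ is orthogonal to $H^2\otimes\xi$, because $\mu$ is not in the spectrum of $T_2$, and we may remove $\xi$ from $\cE$. Put
\[
\cV_0=\{z\in\D^2\colon\det(z_2I-\Psi(z_1))=0\}.
\]
Both coordinates are proper on $\cV_0$, since $\Psi$ is continuous on $\overline\D$ and unitary on $\T$. Let $\cV$ be the union of those irreducible components of $\cV_0$ on which $g$ vanishes identically.

Write $V=(V_1,V_2)$. For $t<1$ we have $\sum_r\|h_r(tV)v\|^2\le2$, because $V$ extends to a commuting pair of unitaries. As $t\to1$, the projection of $h_r(tV)v$ onto $\cH$ tends to $\rho(h_r)v=T_rv$. Also $V_rv=T_rv$, since $\|T_rv\|=1$. Hence
\[
\sum_r\|h_r(tV)v-V_rv\|^2\le4-2\operatorname{Re}\sum_r\ip{h_r(tV)v}{T_rv}\to0.
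\]
Evaluating at $\zeta\in\D$ gives $g_r(\zeta,\Psi(\zeta))v(\zeta)=0$ for $r=1,2$. So $g(\zeta,\mu)=0$ whenever $v(\zeta)$ has a nonzero component in the generalized eigenspace of $\Psi(\zeta)$ for $\mu$. Now $g$ has only countably many zeros on $\cV_0\setminus\cV$. Thus, for all but countably many $\zeta$, each such point $(\zeta,\mu)$ lies in $\cV$.

Since $v\ne0$, this shows that $\cV$ is not empty. If $p$ is as in (2) and $N=\dim\cE$, it also shows that $p(\zeta,\Psi(\zeta))^Nv(\zeta)=0$, and hence that $p(V)^Nv=0$. Compressing to $\cH$ gives $\sum_ip(\lambda_i)^NQ_iv=0$. Therefore $p(\lambda_i)=0$ whenever $Q_iv\ne0$, that is, $\rho(p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exc}]
Let $\mathcal C$ be an irreducible component of $\cV$, and regard $z_2/z_1$ as a meromorphic function on its normalization, which is a connected Riemann surface. Suppose that this function is not constant. Then it is an open map, and if it took one unimodular value, it would take infinitely many at points where $z_1\ne0$. This is excluded by Proposition \ref{P:slices}. So, whether or not the function is constant, either $|z_2|\le|z_1|$ on all of $\mathcal C$ or $|z_1|\le|z_2|$ on all of $\mathcal C$. Both coordinates map $\mathcal C$ onto $\D$, and hence $\mathcal C$ contains the origin.

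By Proposition \ref{P:slices}, the zero set of $g$ is contained near the origin in a smooth curve. Every component of $\cV$ must coincide with this curve near the origin. Thus $\cV$ is irreducible and is smooth at the origin. Interchanging the coordinates if necessary, assume that $|z_2|\le|z_1|$ on $\cV$. Then $z_1$ is a local coordinate on $\cV$ at the origin, and it vanishes nowhere else on $\cV$. So the proper map $z_1\colon\cV\to\D$ has degree one, and $\cV=\{z_2=\phi(z_1)\}$ for a holomorphic function $\phi$ with $\phi(0)=0$. Since $z_2$ is proper as well, $\phi$ is a Blaschke product of some finite degree $m\ge1$.

Recall that the Pick matrix of $\phi$ at $N$ distinct points has rank $\min(m,N)$. Proposition \ref{P:variety}(2), applied to $p=z_2-\phi(z_1)$, shows that every node with $Q_i\ne0$ lies on $\cV$. If there were at most $m$ such nodes, their Pick matrix would be positive definite. Then $\phi$ would agree at their first coordinates with some $\psi\in H^\infty(\D)$ of norm less than one. This gives $\|T_2\|=\|\psi(T_1)\|<1$, contrary to $\|T_2v\|=1$. So $\cV$ contains at least $m+1$ nodes. Undoing the normalization $\lambda_j=0$ replaces $\phi$ by another Blaschke product of degree $m$, and the first assertion is proved.

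The Pick matrix of $\phi$ at $m+1$ of these nodes is singular, and it is a principal submatrix of one of the matrices \eqref{minors}. Finally, each principal minor in \eqref{minors} is a rational function of the real and imaginary parts of the nodes. It is not identically zero, as one sees by setting the coordinates in the numerator equal to $0$.
\end{proof}

\section{Analysis of the criterion of Theorem \ref{T:main}}\label{S:crit}

Tightness of a node can often be detected with the help of only two other nodes. The following test is in the spirit of the uniqueness results for the scalar three-point problem in \cite{AM00}. The same statement holds with the coordinates interchanged.

\begin{proposition}\label{P:tight}
Let $\lambda_j,\mu,\nu$ be distinct nodes of $F$ such that the pairs $\lambda_j,\mu$ and $\lambda_j,\nu$ are horizontal. If these three nodes do not lie on a graph $\{z_2=\phi(z_1)\}$, then $\lambda_j$ is tight. In particular this is so if the pair $\mu,\nu$ is vertical.
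\end{proposition}

\begin{proof}
Assume that $\lambda_j=0$. Then $\mu=(x_1,s_1x_1)$ and $\nu=(x_2,s_2x_2)$ with $x_i\ne0$ and $|s_i|<1$. If $\delta(s_1,s_2)\le\delta(x_1,x_2)$, there is a holomorphic self-map $\phi_0$ of $\D$ with $\phi_0(x_i)=s_i$, and the three nodes lie on the graph of $\zeta\phi_0(\zeta)$. So $\delta(x_1,x_2)<\delta(s_1,s_2)$. Hence $s_1\ne s_2$, and there is $\psi\in H^\infty(\D)$ with $\|\psi\|_\infty<1$ and $\psi(s_i)=x_i$.

Let $h$ solve $\mathbf{ANP}_j$ and put
\[
u(\zeta)=\psi(\zeta)^{-1}\,h\big(\psi(\zeta),\zeta\psi(\zeta)\big).
\]
By \eqref{Schwarz}, $u$ extends holomorphically to $\D$ with $|u|\le\sqrt2$, and $u(s_i)=(1,s_i)$. The function $\frac12(\zeta u_1+u_2)$ is bounded by one and fixes $s_1$ and $s_2$, so it equals $\zeta$. Thus $u_1+\overline\zeta u_2=2$ almost everywhere on $\T$. Together with $|u|\le\sqrt2$ this forces $u(\zeta)=(1,\zeta)$, so that $h(x,\zeta x)=(x,\zeta x)$ for $x=\psi(\zeta)$.

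The same applies to $\psi(\zeta)+c(\zeta-s_1)(\zeta-s_2)$ for all small $c$. For each $\zeta\ne s_1,s_2$ the identity $h(x,\zeta x)=(x,\zeta x)$ therefore holds for $x$ in a disk, and hence for all $x\in\D$. So $h(z)=z$ on an open set and thus on $\D^2$. The last statement follows from the Schwarz-Pick lemma.
\end{proof}

\begin{proposition}\label{P:slack}
Let $F=\{\lambda_j,\mu,\nu\}$, where the pair $\lambda_j,\mu$ is horizontal and the pair $\lambda_j,\nu$ is vertical. Then $\lambda_j$ is slack.
\end{proposition}

\begin{proof}
Assume that $\lambda_j=0$ is not slack, and take $\rho$ and $v$ from Proposition \ref{P:active}. Write $v=v_0+v_\mu+v_\nu$ according to the three idempotents. Since $T_r^*T_rv=v$ and $T_rv_0=0$, the Hermitian operator $K=T_1^*T_1-T_2^*T_2$ annihilates $v$ and $v_0$. Hence $Kv_\mu=-Kv_\nu$, and so $\ip{Kv_\mu}{v_\mu}=\ip{Kv_\nu}{v_\nu}$. This means that
\[
(|\mu_1|^2-|\mu_2|^2)\|v_\mu\|^2=(|\nu_1|^2-|\nu_2|^2)\|v_\nu\|^2.
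\]
The two coefficients have opposite signs, so $v_\mu=v_\nu=0$. Then $T_1v=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dense}]
After an automorphism we may assume that the ball is centered at the origin. Put $s=R/2$ and $\eta=s/5$. Let $\lambda=(\alpha_1,\alpha_2)$ be a node. By symmetry we may suppose that $\delta(\alpha_1,0)\ge\delta(\alpha_2,0)$. Continuing a geodesic from $\alpha_1$ through $0$, choose $x$ with
\[
\delta(0,x)=2s,\qquad \delta(\alpha_1,x)=\delta(\alpha_1,0)+2s.
\]
Choose also $y$ with $\delta(0,y)=s$. There are nodes $\mu$ and $\nu$ within distance $\eta$ of $(x,0)$ and $(x,y)$, respectively. For $z=\mu$ and for $z=\nu$,
\[
\delta(\alpha_1,z_1)\ge\delta(\alpha_1,0)+2s-\eta>\delta(\alpha_2,0)+s+\eta\ge\delta(\alpha_2,z_2).
\]
Moreover $\delta(\mu_1,\nu_1)\le2\eta<s-2\eta\le\delta(\mu_2,\nu_2)$. So $\lambda$ is tight by Proposition \ref{P:tight}, and Theorem \ref{T:main} applies.
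\end{proof}

\begin{proof}[Proof of Theorem \ref{T:three}]
In case (1), suppose that $F\subset\{z_2=\phi(z_1)\}$. Composition with $\zeta\mapsto(\zeta,\phi(\zeta))$ and with $z\mapsto z_1$ identifies $\cA_F$ completely isometrically with the algebra of three nodes in the disk, so Theorem \ref{T:MP} applies. In case (2), Proposition \ref{P:tight} applies to each node. In case (3), Proposition \ref{P:slack} applies to the two nodes of the odd pair, and the last statement of Proposition \ref{P:tight} applies to the third node. In both cases Theorem \ref{T:main} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:unique}]
All three pairs are horizontal, so $F$ does not lie on a graph $\{z_1=\phi(z_2)\}$. Suppose that $\phi\colon\D\to\D$ satisfied $\phi(0)=0$ and $\phi(\pm\frac12)=\frac13$. The even part of $\phi$ would then have a double zero at $0$ and the value $\frac13>\frac14$ at $\frac12$, contrary to the Schwarz lemma. So Theorem \ref{T:three}(2) applies. Every cover lies between $\Cenv$ and $\Cmax$, and hence there is only one. By Montel's theorem and the maximum principle, $\|q_i\|>1$. Idempotents in a commutative $C^*$-algebra have norm at most one, so $\cA_F$ is not a $C^*$-algebra.
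\end{proof}

\begin{remark}
Proposition \ref{P:tight} shows that the triples in Theorem \ref{T:three}(2) are those with three pairs of one kind for which a further strict inequality between hyperbolic distances holds. They therefore form an open set. Theorem \ref{T:dense} applies to every set containing a suitable fixed finite configuration. It also applies almost surely, for all large $n$, to the first $n$ of a sequence of independent random points distributed uniformly in $\D^2$.
\end{remark}

\section{Families of kernels associated with a set of nodes}\label{S:ker}

A positive semidefinite kernel $K\colon F\times F\to M_\ell$ is \emph{admissible} if $(1-z_r\overline{w_r})K(z,w)$ is positive semidefinite for $r=1,2$. Its reproducing kernel space has dimension at most $n\ell$. By Proposition \ref{P:Ando}, multiplication defines a representation $\rho_K$ of $\cA_F$ on this space. The Pick condition
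\begin{equation}\label{pick}
\big[(I-W_iW_l^*)\otimes K(\lambda_i,\lambda_l)\big]_{i,l=1}^n\ge0
\end{equation}
says that $\rho_K$, applied entrywise, sends the data to a contraction. Call a family of admissible kernels \emph{sufficient} if, for data of every size, the validity of \eqref{pick} for all its members implies that \eqref{int} is solvable. On the disk the Szeg\H{o} kernel alone is sufficient. At tight nodes of the bidisk the situation is the opposite one: the representations of a sufficient family must weakly contain all others.

\begin{corollary}\label{C:ker}
Suppose that $n\ge3$ and that every node is tight. If a family of admissible kernels is sufficient, then $\bigoplus\rho_K$ is faithful on $\Cmax$. The sizes $\ell$ of the kernels in such a family are unbounded. Moreover, every singly generated $C^*$-algebra embeds in a quotient of $\Cenv$.
\end{corollary}

\begin{proof}
Sufficiency means that $\bigoplus\rho_K$ is completely isometric on $\cA_F$. It therefore generates a $C^*$-cover, and by Theorem \ref{T:main} the only cover is $\Cmax$.

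Let $A$ be a contraction on a Hilbert space $\mathcal K$. Renorm $\mathcal K\oplus\mathcal K\oplus\mathcal K$ by the Gram operator
\[
\begin{bmatrix}I&tI&tI\\tI&I&tA\\tI&tA^*&I\end{bmatrix}.
\]
Let $Q_1,Q_2,Q_3$ be the coordinate idempotents, and put $Q_i=0$ for $i>3$. At $t=0$ the operators $T_1,T_2$ are strict contractions, so we obtain a representation for small $t>0$. The orthogonal projection onto $\ran Q_i$ is $P_i=Q_i(Q_i+Q_i^*-I)^{-1}$, which lies in the $C^*$-algebra generated by $Q_i$. The operator $P_1P_2P_3P_1$ is unitarily equivalent to $t^3A\oplus0$. Thus the $C^*$-algebra generated by $A$ embeds in a quotient of $\Cmax=\Cenv$.

In particular this is true of every matrix algebra, so $\Cmax$ is not subhomogeneous. If the sizes $\ell$ were bounded, the faithful representation $\bigoplus\rho_K$ would make it subhomogeneous.
\end{proof}

\begin{remark}
Let $n\ge2$. By Proposition \ref{P:max}, a nonzero representation with $\|T_1\|<1$ and $\|T_2\|<1$ is never maximal, since all the seminorms $\beta_j^\rho$ are then norms. When every node is tight, each such representation nevertheless factors through the $C^*$-envelope. This applies in particular to the evaluations at the nodes.
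\end{remark}

\end{document}
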